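\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\bv}{\mathsf v}
\newcommand{\bw}{\mathsf w}
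\newcommand{\sB}{\mathsf B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\sH}{\mathsf H}
\newcommand{\Cas}{\mathbf C}
\newcommand{\ox}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\dl}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\Om}{\Omega}

\title[Dynamical Gelfand-Zetlin algebra and quiver varieties]
{Dynamical Gelfand-Zetlin algebra, its quantum deformation, and cohomology of quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary quiver we construct rational dynamical stable envelope maps and an action of a rational dynamical quantum group on the equivariant cohomology of Nakajima varieties. Its Gelfand-Zetlin algebra is the cohomology algebra tensored with the algebra of shifts of the dynamical variables. For cotangent bundles of Grassmannians this is a theorem of Rim\'anyi and Varchenko, who left open whether the algebra has a quantum deformation.

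We construct such a deformation on every weight subspace. It is the Baxter algebra of Maulik and Okounkov extended by shifts, with the quantum parameters multiplied by shift operators. For quivers of type $A$ and for the Jordan quiver it is given by quantum multiplication. We also prove that the dynamical transfer matrices, twisted by a module over the Lie algebra of the quiver, are conjugate to the generators of this deformation.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

In \cite{RV}, Rim\'anyi and Varchenko let the rational dynamical quantum group $E_y(\mathfrak{gl}_2)$ act on the equivariant cohomology of the varieties $T^*\!\Gr_k(\C^n)$, with coefficients depending on a dynamical variable $\la$. Their main result \cite[Theorem 10.3]{RV} identifies the Gelfand-Zetlin algebra of this action with
\[
H^*_{GL_n\times\C^\times}(T^*\!\Gr_k(\C^n))\ox\C[y^{\pm1}]\ox\C[\dl^{\pm1}],
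\]
where $\dl$ shifts $\la$ by $y$. The model for this result is the non-dynamical theory of Maulik and Okounkov \cite{MO}, see also \cite{GRTV,RTV1}. There the algebra of cup products is the value at $q=0$ of a family of commutative Baxter algebras, and $q$ is the parameter of quantum cohomology.

The dynamical construction was later carried over to elliptic cohomology, for Grassmannians in \cite{FRV} and for partial flag varieties in \cite{K,RTV2}. Elliptic stable envelopes and dynamical R-matrices for general Nakajima varieties were constructed in \cite{AO}. Whether the dynamical Gelfand-Zetlin algebra has a quantum parameter is left open in the introduction of \cite{RV}. It is suggested there that $\la$ might play this role, and the transfer matrices $\tilde L_{11}+\tilde L_{22}$ of \cite{F,FV} are mentioned as a second commutative family.

In this paper we extend the theorem of \cite{RV} to the Nakajima varieties $\M(\bv,\bw)$ of an arbitrary quiver $Q$, construct its quantum deformation, and relate the deformation to the transfer matrices.

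Each vertex $i$ of $Q$ carries a dynamical variable $\la_i$, a shift $\dl_i$, and a quantum parameter $q_i$. We define dynamical stable envelope maps, characterize them geometrically in Theorem \ref{thm stab}, and obtain L-operators $\tilde L_i(u)$. Their vacuum entries generate the Gelfand-Zetlin algebra $\B_\bv$. Theorem \ref{thm GZ} says that
\[
\B_\bv\cong H^*_{G_\bw}(\M(\bv,\bw))\ox\C[\dl_i^{\pm1}],
\]
where no equivariant parameter is inverted.

From the L-operators we then build series $\sB_i(u)$ in $q$, whose constant terms are the vacuum entries. Theorem \ref{thm def} says that they commute on every weight subspace and that the dynamical stable envelope map turns them into
\[
\dl_i\,T_i(u;\hat q),\qquad \hat q^{\,\beta}=q^\beta\dl^{-C\beta}.
\]
Here $T_i(u;q)$ are the Baxter operators of \cite{MO} and $C$ is the Cartan matrix. So the quantum parameter exists, and it enters together with the shift of $\la$. For Grassmannians the deformation is given by formula \eqref{B gl2}.

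The transfer matrices $\tr q^\beta\tilde L_i(u)$ commute when $\bw=C\bv$, but not in general, see Proposition \ref{prop anomaly}. To reach all weights we twist them by a module over the Lie algebra of $Q$. Theorem \ref{thm tr} gives one operator, independent of $i$ and $u$, which conjugates all the twisted transfer matrices to the series $\sB_i(u)$. Every variety $\M(\bv,\bw)$ is reached in this way. For example, the operators $\tilde L_{11}+\tilde L_{22}$ of \cite{RV} act on the cohomology of $T^*\!\Gr_k(\C^{2k})$, up to conjugation and a factor $\dl$, by quantum multiplication with quantum parameter $\dl^{-2}$.

Our main tools are the fusion operators of Etingof and Varchenko \cite{EV1} and their traces of intertwining operators \cite{EV2}. For simple Lie algebras, twisting by a fusion operator is the standard source of dynamical R-matrices, see \cite{ABRR,EV1,ES}. Equations of the type found in \cite{ABRR} were applied to Nakajima varieties, for another purpose, in \cite{OS}. To use these tools for the Lie algebra of an arbitrary quiver, we pass to a central extension for which the Casimir operator is central, as at the critical level of an affine Lie algebra. Theorem \ref{thm tr} is a version with spectral parameter of the dual Macdonald-Ruijsenaars equations \cite[Theorem 1.2]{EV2}. Its analog for the $\mathfrak{sl}_2$ Gaudin model on the zero weight subspace is in \cite{JV,STV}.

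For every quiver the Baxter algebra contains quantum multiplication by divisors. That it equals the whole algebra of quantum multiplication is \cite[Conjecture 1]{MO}. We do not address the conjecture, and we obtain the full quantum cohomology in the cases listed in Corollary \ref{cor QH}. We use the standard stability condition throughout, and the conjugating operator of Theorem \ref{thm tr} is a formal series.

\medskip
Section \ref{sec geo} recalls what we need from \cite{MO,MN}. Fusion operators are constructed in Section \ref{sec fusion}, and dynamical stable envelope maps in Section \ref{sec stab}. The commutative algebras are defined in Section \ref{sec group} and described in Section \ref{sec coh}. Section \ref{sec tr} treats the transfer matrices, and Section \ref{sec gr} compares our constructions with \cite{RV}.

\section{Preliminaries from geometry}\label{sec geo}

\subsection{Quiver varieties}
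Let $Q$ be a finite quiver with vertex set $I$ and adjacency matrix $A$. Loops and multiple edges are allowed. Set $C=2-A-A^t$. Let $\ep_i$ be the standard basis of $\Z^I$. We write $\beta\ge0$ if $\beta\in\N^I$, and $\beta>0$ if in addition $\beta\ne0$.

For $\bv,\bw\in\N^I$ let $\M(\bv,\bw)$ be the Nakajima variety with tautological bundles $\mathcal V_i$ and framing spaces $\mathcal W_i$. The stability condition is that no nonzero subrepresentation is annihilated by the maps $\mathcal V_i\to\mathcal W_i$. Let $\ga_{i,1},\dots,\ga_{i,\bv_i}$ be the Chern roots of $\mathcal V_i$. Let $T_0$ be the torus rescaling the edges, times a factor $\C^\times$ that acts with weight $y$ on the reversed arrows and on the maps $\mathcal W_i\to\mathcal V_i$. Set $G_\bw=\prod_iGL(\bw_i)\times T_0$.

By \cite[Theorem 1.1]{MN}, the algebra $H^*(\M(\bv,\bw))$ is generated by the Chern classes of the $\mathcal V_i$. Hence $H^*_{G_\bw}(\M(\bv,\bw))$ is a free $H^*_{G_\bw}(\mathrm{pt})$-module of finite rank, and it is generated as an algebra by the same classes. All cohomology has complex coefficients.

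Let $\Bbbk$ be the fraction field of $H^*_{T_0}(\mathrm{pt})$. Let $S$ and $H(\bv,\bw)$ be obtained from $H^*_{G_\bw}(\mathrm{pt})$ and $H^*_{G_\bw}(\M(\bv,\bw))$ by extension of scalars to $\Bbbk$. Let $\K$ be the field of rational functions over $\Bbbk$ in the Chern roots of the framing spaces, and set
\[
V(\bw)=\oplus_\bv H(\bv,\bw)\ox_S\K .
\]
We also use the auxiliary spaces
\[
F_i=\oplus_{\beta\ge0}F_i[\beta],\qquad F_i[\beta]=H^*_{T_0}(\M(\beta,\ep_i))\ox\Bbbk .
\]
We have $H(\beta,\ep_i)=F_i[\beta]\ox\Bbbk[u]$, where $u$ is the Chern root of the framing line. The line $F_i[0]$ is spanned by the {\it vacuum vector} $o$.

\subsection{Stable envelopes}
In tensor products, subscripts list the factors in the order in which an operator uses them, and permutations of factors are suppressed. An auxiliary space always has the index $0$.

Let $\bw=\bw_1+\dots+\bw_n$ and $V_a=V(\bw_a)$. For each $\si\in S_n$ there is the stable envelope isomorphism
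\[
\Stab_\si=\Stab_{\si(1)\dots\si(n)}:V_1\ox\dots\ox V_n\to V(\bw),
\]
see \cite[Theorem 3.3.4]{MO}. Its signs are fixed by the polarization given by the orientation of $Q$ and the maps $\mathcal W_i\to\mathcal V_i$. It can be computed by merging adjacent factors in any order \cite[Lemma 3.6.1]{MO}.

Let $n=2$, and let an extra $\C^\times$ act with weight $u$ on the first framing. Its fixed components are the products $\M(\bv_1,\bw_1)\times\M(\bv_2,\bw_2)$. The restriction of $\Stab_{12}$ to the fixed locus has the form
\begin{equation}\label{res}
E_{12}\Bigl(1+\sum_{\beta>0}G_\beta\Bigr),\qquad G_\beta=O(u^{-1}).
\end{equation}
Here $E_{12}$ is the signed Euler class of the repelling half of the normal bundle, and $G_\beta$ changes $(\bv_1,\bv_2)$ to $(\bv_1+\beta,\bv_2-\beta)$. The R-matrix is therefore
\begin{equation}\label{R}
R_{12}=\Stab_{12}^{-1}\Stab_{21}
=\Bigl(1+\sum G_\beta\Bigr)^{-1}E_{12}^{-1}E_{21}\Bigl(1+\sum G'_\beta\Bigr)
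=1-\frac yu\,\Om+O(u^{-2}),
\end{equation}
where $G'_\beta$ moves $\beta$ in the opposite direction and the last equality defines $\Om$. The coefficients of the expansion in $u^{-1}$ preserve the spaces $H(\bv,\bw)$, before extension to $\K$.

\subsection{The Lie algebra}

\begin{theorem}[{\cite[Section 5.3, Theorem 5.3.11]{MO}}]\label{thm MO}
There is a Lie algebra $\g=\h\oplus\bigoplus_{\alpha\ne0}\g_\alpha$ over $\Bbbk$, acting on the spaces $F_i$ and $S$-linearly on $\oplus_\bv H(\bv,\bw)$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\h^*=\Bbbk^I\oplus\Bbbk^I$, and $H(\bv,\bw)$ has weight $(\bv,\bw)$. The space $\g_\alpha$ has weight $\alpha=(\alpha,0)$. It is finite-dimensional, and it is zero unless $\alpha>0$ or $\alpha<0$.
\item[(ii)] The operator $\Om$ is the action of the canonical tensor $\sum_\alpha\Om_\alpha$ of a nondegenerate invariant symmetric form on $\g$. Here $\Om_\alpha\in\g_\alpha\ox\g_{-\alpha}$ and $\g_0=\h$. The induced form on $\h^*$ is
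\[
\bigl((\bv,\bw),(\bv',\bw')\bigr)=\bv\cdot C\bv'-\bv\cdot\bw'-\bw\cdot\bv'.
\]
\item[(iii)] The maps $\Stab_\si$, and hence the R-matrices, commute with $\g$, which acts on tensor products in the usual way.
\end{enumerate}
\end{theorem}

In the notation of \cite{MO} we have $\Om=-\mathbf r$. For $\mu=(\bv,\bw)$ set
\[
h(\mu)=C\bv-\bw,\qquad\text{so that}\qquad(\mu,\beta)=h(\mu)\cdot\beta\quad\text{for }\beta\in\Z^I.
\]
We write $h^{(a)}$ for the value of $h$ on the $a$-th tensor factor. By invariance of the form,
\begin{equation}\label{bracket}
[x,x']=(x,x')\,\beta^\vee,\qquad x\in\g_\beta,\quad x'\in\g_{-\beta},
\end{equation}
where $\beta^\vee\in\h$ acts on the weight $\mu$ by $h(\mu)\cdot\beta$. We have $\beta^\vee\ne0$ for $\beta\neq0$.

Comparing the coefficients of $u^{-1}$ in \eqref{R} gives
\begin{equation}\label{G}
G_\beta=\frac yu\,\Om_\beta+O(u^{-2}).
\end{equation}
Now take $F_i$ as the first factor and $V=V(\bw)$ as the second. The triangular factors in \eqref{R} do not contribute to the vacuum entry. The normal bundle of $\M(0,\ep_i)\times\M(\bv,\bw)$ has Chern roots $u-\ga_{i,a}$ and $\ga_{i,a}-u+y$. Hence, as in \cite[Chapter 4]{MO},
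\begin{equation}\label{vac}
\langle o|R_{0V}(u)|o\rangle=\prod_{a=1}^{\bv_i}\frac{u-\ga_{i,a}}{u-\ga_{i,a}-y}
=1+y\sum_{s\ge0}a_{i,s}u^{-s-1},
\end{equation}
where the last equality defines the classes $a_{i,s}$.

\begin{lemma}\label{lem gen}
The classes $a_{i,s}$ generate the $H^*_{G_\bw}(\mathrm{pt})$-algebra $H^*_{G_\bw}(\M(\bv,\bw))$. Moreover, $a_{i,0}=\bv_i$.
\end{lemma}

\begin{proof}
The polynomial $a_{i,s}$ is homogeneous of degree $s$ and congruent to $\sum_a\ga_{i,a}^s$ modulo $y$. By induction on the degree, these polynomials generate over $\C[y]$ all symmetric polynomials in the $\ga_{i,a}$.
\end{proof}

\subsection{Baxter algebra}
The {\it Baxter operators} are
\[
T_i(u;q)=\sum_{\beta\ge0}q^\beta\,T_{i,\beta}(u),\qquad T_{i,\beta}(u)=\tr_{F_i[\beta]}R_{0V}(u).
\]
They commute \cite[Section 1.2.2]{MO}. The {\it Baxter algebra} $\Y_\bv$ is the $q$-adically closed $S[q]$-subalgebra of $\End_S(H(\bv,\bw))[[q]]$ generated by their coefficients in $u^{-1}$.

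\begin{lemma}\label{lem Bax}
The algebra $\Y_\bv$ is a free $S[[q]]$-module, it is its own centralizer, and its reduction modulo $q$ is the algebra $H(\bv,\bw)$ of cup products.
\end{lemma}

\begin{proof}
By \eqref{vac} and Lemma \ref{lem gen}, there are $b_1,\dots,b_r\in\Y_\bv$ that reduce to the cup products with a basis of $H(\bv,\bw)$. The vectors $b_j1$ form an $S[[q]]$-basis of $H(\bv,\bw)[[q]]$. Let $P$ commute with all $b_j$, and choose $b\in\sum_jS[[q]]b_j$ with $b1=P1$. Then $Pb_j1=b_jP1=b_jb1=bb_j1$, so $P=b$.
\end{proof}

\section{Fusion operators}\label{sec fusion}

Let $\cO$ be the category of weight $\g$-modules over $\K$ whose weight spaces are finite-dimensional and whose weights lie in $\nu+\N^I$ for some $\nu\in\Z^I\oplus\Z^I$. It contains $V(\bw)$ and $F_i\ox\K$, and it is closed under tensor products. A vector is {\it singular} if it is annihilated by all $\g_\alpha$ with $\alpha<0$.

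\subsection{A central extension}
Set $\rho=\frac12\Om_0+\sum_{\alpha>0}\Om_\alpha$, so that $\rho+\rho^{21}=\Om$. For homogeneous $x\in\g$ let
\[
\partial x=[x\ox1+1\ox x,\rho].
\]
This tensor is skew-symmetric because $\Om$ is invariant. No term of $\rho$ contributes to its component in $\g_a\ox\g_b$ with $a<0<b$. By skew-symmetry the components with $b<0<a$ vanish too. Hence $\partial x$ is a finite sum. Let $Dx\in\g$ be one half of the image of $\partial x$ under the bracket.

\begin{lemma}
The map $D$ is a derivation. It preserves weights, vanishes on $\h$, and satisfies $(Dx,x')+(x,Dx')=0$.
\end{lemma}

\begin{proof}
We have $\partial[x,x']=x\cdot\partial x'-x'\cdot\partial x$, and the bracket is $\g$-equivariant. So $D$ is a derivation. It preserves weights and kills $\h$ because $\rho$ has weight zero. Applying $D$ to \eqref{bracket} gives $\bigl((Dx,x')+(x,Dx')\bigr)\beta^\vee=0$.
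\end{proof}

Consequently $\omega(x,x')=-(Dx,x')$ is a $2$-cocycle. It vanishes on homogeneous elements unless their weights are opposite and nonzero. A {\it critical module} is a weight module $M$ over the corresponding central extension, with
\[
[x_M,x'_M]=[x,x']_M+\omega(x,x'),
\]
whose weights lie in a set $\nu+\N^I$. If $X\in\cO$, then $M\ox X$ is again critical. The Casimir operator $\Cas=\sum a_Mb_M$, where $\rho=\sum a\ox b$, is well defined on $M$. On a singular vector of weight $\nu$ it acts by $c(\nu)=\frac12(\nu,\nu)$.

\begin{lemma}\label{lem Cas}
On a critical module, $\Cas$ commutes with $\g$.
\end{lemma}

\begin{proof}
Let $x$ be homogeneous. On any given vector all the following sums are finite. We have
\[
[x_M,\Cas]=\sum\bigl([x,a]_Mb_M+a_M[x,b]_M\bigr)+\sum\bigl(\omega(x,a)b+\omega(x,b)a\bigr)_M .
\]
The first sum is the image of the skew-symmetric tensor $\partial x$ under multiplication, so it equals $(Dx)_M+\frac12\omega(\partial x)$. Here $\omega(\partial x)=0$: for $x\in\h$ we have $\partial x=0$, and otherwise $\partial x$ has nonzero weight. The second sum is the contraction of $\Om$ with $\omega(x,\cdot)$, which is $-(Dx)_M$.
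\end{proof}

\subsection{Intertwining operators}
Let $\La$ be the generic point of $\h^*$. We adjoin its coordinates to the scalars and define the {\it dynamical variables} $\la=(\la_i)_{i\in I}$ by $\la=yh(\La)$. Replacing $\La$ by $\La-\mu$ replaces $\la$ by $\la-yh(\mu)$. For $\beta\in\Z^I$ set
\[
s_\beta(\la)=\la\cdot\beta+\tfrac y2\,\beta\cdot C\beta .
\]
Then
\begin{equation}\label{c}
y\bigl(c(\La+\beta)-c(\La)\bigr)=s_\beta(\la),
\end{equation}
which is nonzero for $\beta\neq0$. All statements below also hold for the translates of $\La$ by integral weights.

Let $M_\La$ be the critical Verma module generated by a singular vector $m_\La$ of weight $\La$. It is free of rank one over $U(\oplus_{\alpha>0}\g_\alpha)$. By Lemma \ref{lem Cas} and \eqref{c}, its only singular vectors are the multiples of $m_\La$. The next lemma is standard for simple Lie algebras \cite{EV1,ES}.

\begin{lemma}\label{lem Phi}
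Let $X\in\cO$.
\begin{enumerate}
\item[(i)] For $x\in X[\mu]$ there is a unique homomorphism $\Phi^x_\La:M_\La\to M_{\La-\mu}\ox X$ such that the coefficient of $m_{\La-\mu}$ in $\Phi^x_\La m_\La$ is $x$.
\item[(ii)] If $x_b$ is a basis of $X$ with weights $\mu_b$, then the maps $\Phi^{x_b}_{\La+\mu_b}$ define an isomorphism $\oplus_bM_{\La+\mu_b}\to M_\La\ox X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $M_\La\ox X$ has a filtration with quotients $M_{\La+\mu}\ox X[\mu]$, one for each weight $\mu$ of $X$. The operator $\Cas$ acts on them by the distinct scalars $c(\La+\mu)$. Its generalized eigenspaces therefore split the filtration. A singular vector of weight $\La+\mu$ has eigenvalue $c(\La+\mu)$, so these vectors form a space of dimension $\dim X[\mu]$.

Write a nonzero singular vector as $\sum_\beta\xi_\beta$ with $\xi_\beta\in M_\La[\La+\beta]\ox X[\mu-\beta]$. If $\beta$ is minimal with $\xi_\beta\ne0$, then the $M_\La$-components of $\xi_\beta$ are singular, so $\beta=0$. Hence taking the coefficient of $m_\La$ is a bijection from the singular vectors of weight $\La+\mu$ to $X[\mu]$. Both statements follow.
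\end{proof}

By \eqref{bracket}, in a Poincar\'e-Birkhoff-Witt basis the root vectors act on $M_\La$ by matrices that depend on $\La$ only through $\la$. Hence the matrix of $\Phi^x_\La$ is a rational function of $\la$.

\subsection{Definition and recursion}
For $X_1,\dots,X_n\in\cO$ define the {\it fusion operator} $J_{1\dots n}(\la)$ on $X_1\ox\dots\ox X_n$ by
\[
(\Phi^{x_1}\ox1)\cdots(\Phi^{x_{n-1}}\ox1)\,\Phi^{x_n}_\La=\Phi_\La^{J_{1\dots n}(\la)(x_1\ox\dots\ox x_n)} .
\]
It commutes with $\g$-homomorphisms of each factor. Grouping the factors $a,\dots,b$ into one module $[a\dots b]$ gives
\begin{equation}\label{merge}
J_{1\dots n}(\la)=J_{1,\dots,[a\dots b],\dots,n}(\la)\;J_{a\dots b}\Bigl(\la-y\sum_{j>b}h^{(j)}\Bigr).
\end{equation}

The following recursion has the form found in \cite{ABRR}, and we derive it by the Casimir argument of \cite{ES}.

\begin{proposition}\label{prop rec}
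We have $J_{12}(\la)=\sum_{\beta\ge0}J_\beta$, where $J_0=1$ and $J_\beta$ changes the weights $(\mu_1,\mu_2)$ to $(\mu_1+\beta,\mu_2-\beta)$. For $\beta>0$,
\begin{equation}\label{rec}
J_\beta\;s_\beta(\la-yh^{(2)})=y\sum_{0<\alpha\le\beta}\Om_\alpha J_{\beta-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
The vector $\Phi^{x_2}_\La m_\La$ equals $m_{\La-\mu_2}\ox x_2$ plus terms whose second factor has weight $\mu_2-\beta$ with $\beta>0$. This gives the first statement.

Consider the singular vector $\xi=(\Phi^{x_1}\ox1)\Phi^{x_2}_\La m_\La\in M\ox X_1\ox X_2$. The Casimir operator of $M\ox X_1$ acts on $\xi$ by $c(\La-\mu_2)$, since $\Phi^{x_1}$ is a homomorphism. We compute this action in a second way. Write $\sum_{\alpha>0}\Om_\alpha=\sum f\ox e$. Since $\xi$ is singular, the action of $e$ on $M\ox X_1$ can be replaced by the action of $-e$ on $X_2$. Now take the coefficient of the generator of $M$, to which the action of $f$ on $M$ does not contribute. We obtain
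\[
c(\La-\mu_2+\beta)J_\beta-\sum_{0<\alpha\le\beta}\Om_\alpha J_{\beta-\alpha}=c(\La-\mu_2)J_\beta
\]
on $x_1\ox x_2$. By \eqref{c} this is \eqref{rec}.
\end{proof}

In particular, all fusion operators are invertible.

\section{Dynamical stable envelope maps and R-matrices}\label{sec stab}

\subsection{Stable envelope maps}
For a $\K$-vector space $X$ write $X'=X\ox\K(\la)$.

\begin{definition}
The {\it dynamical stable envelope maps} are the isomorphisms
\[
\Stab^\la_\si=\Stab_\si\circ J_{\si(1)\dots\si(n)}(\la):(V_1\ox\dots\ox V_n)'\to V(\bw)' .
\]
\end{definition}

By \eqref{merge} and Theorem \ref{thm MO}(iii), these maps are compositions of the maps for two factors, with shifted arguments. The maps for two factors have a description that does not mention $\g$. Let $Z_\beta=\M(\bv_1+\beta,\bw_1)\times\M(\bv_2-\beta,\bw_2)$, and let $E_\beta$ be the restriction of $E_{12}$ to $Z_\beta$.

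\begin{theorem}\label{thm stab}
Let $x\in H(\bv_1,\bw_1)\ox H(\bv_2,\bw_2)$. Then $\Stab^\la_{12}(x)$ is the unique equivariant cohomology class $\kappa$, polynomial in $u$ and rational in $\la$, such that
\begin{enumerate}
\item[(i)] $\kappa$ is supported on the union of the attracting sets of the $Z_\beta$, $\beta\ge0$;
\item[(ii)] $\kappa|_{Z_0}=E_0\,x$;
\item[(iii)] for every $\beta>0$ there is a class $x_\beta$ independent of $u$ with
\[
E_\beta^{-1}\,\kappa|_{Z_\beta}=x_\beta\Bigl(1+\frac{s_\beta(\la-yC\bv_2+y\bw_2)}{u}\Bigr)+O(u^{-2}).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The class $\Stab^\la_{12}(x)$ satisfies (i) and (ii) because $J_{12}$ is unitriangular. By \eqref{res} and \eqref{G}, the left side of (iii) for this class is
\[
J_\beta x+\frac yu\sum_{0<\alpha\le\beta}\Om_\alpha J_{\beta-\alpha}x+O(u^{-2}).
\]
So (iii) follows from \eqref{rec}.

For uniqueness we argue as in the proof of \cite[Theorem 3.3.4]{MO}. Let $\kappa$ be the difference of two solutions. Suppose it is supported on the attracting sets of the $Z_\beta$ with $\beta$ in an upward closed set, and let $\beta$ be minimal in this set. By the Thom isomorphism, $\kappa|_{Z_\beta}=E_\beta\,p(u)$ with $p$ polynomial in $u$, and $\beta$ can be removed from the set if $p=0$. For $\beta=0$ we have $p=0$ by (ii). For $\beta>0$, condition (iii) gives $p=x_\beta$ and $s_\beta x_\beta=0$, so again $p=0$. After finitely many steps we get $\kappa=0$.
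\end{proof}

Condition (iii) was suggested by the quasi-periodicity of the elliptic stable envelopes of \cite{AO}. We do not use any relation with them.

\subsection{Dynamical R-matrices}
Set
\[
R_{12}(\la)=J_{12}(\la)^{-1}R_{12}\,J_{21}(\la).
\]

\begin{proposition}\label{prop R}
Let $\si'$ be the composition of $\si$ with the transposition $(a,a+1)$ on the right. Then
\[
(\Stab^\la_\si)^{-1}\Stab^\la_{\si'}=R_{\si(a)\si(a+1)}\Bigl(\la-y\sum_{j>a+1}h^{(\si(j))}\Bigr).
\]
Consequently $R_{12}(\la)R_{21}(\la)=1$, and the dynamical Yang-Baxter equation holds:
\[
R_{12}(\la-yh^{(3)})\,R_{13}(\la)\,R_{23}(\la-yh^{(1)})=R_{23}(\la)\,R_{13}(\la-yh^{(2)})\,R_{12}(\la).
\]
\end{proposition}

\begin{proof}
We have $\Stab_\si^{-1}\Stab_{\si'}=R_{\si(a)\si(a+1)}$. Apply \eqref{merge} to the factors $\si(a),\si(a+1)$ in both fusion operators. The R-matrix is a $\g$-endomorphism of the merged factor, so it commutes with the first operator on the right of \eqref{merge}, which then cancels. This proves the first formula. Both sides of the Yang-Baxter equation equal $(\Stab^\la_{123})^{-1}\Stab^\la_{321}$.
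\end{proof}

\section{Rational dynamical quantum group of a quiver}\label{sec group}

\subsection{L-operators}
Let $\dl_i$ be the shift $\la_i\mapsto\la_i+y$, and let $\dl^a=\prod_i\dl_i^{a_i}$ for $a\in\Z^I$. A {\it difference operator} on $X'$ is a finite sum $\sum_aP_a(\la)\dl^a$ with $P_a$ linear over $\K(\la)$.

Let $X=X_1\ox\dots\ox X_n$. We allow each factor to be either a module $V(\bw_a)$, with its R-matrix $R_{0a}(u)$, or an arbitrary module from $\cO$, with $R_{0a}=1$. In both cases $R_{0a}(\la,u)=J_{0a}(\la)^{-1}R_{0a}(u)J_{a0}(\la)$. The {\it L-operator} of $X$ with auxiliary space $F_i$ is
\[
\tilde L_i(u)=R_{01}\Bigl(\la-y\sum_{j>1}h^{(j)},u\Bigr)\,R_{02}\Bigl(\la-y\sum_{j>2}h^{(j)},u\Bigr)\cdots R_{0n}(\la,u)\;\dl^{-h^{(0)}}.
\]
We view it as a matrix, indexed by a basis of $F_i$, of series in $u^{-1}$ whose coefficients are difference operators on $X'$. For factors $V(\bw_a)$, Proposition \ref{prop R} gives Felder's RLL relations \cite{F} with the R-matrices of $F_i\ox F_j$. These are the defining relations of the rational dynamical quantum group of $Q$. We need only its action on the spaces $X'$.

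\begin{lemma}\label{lem L}
We have
\[
J_{1\dots n}(\la)\,\tilde L_i(u)\,J_{1\dots n}(\la)^{-1}=J_{0X}(\la)^{-1}\,R_{01}(u)\cdots R_{0n}(u)\,J_{X0}(\la)\,\dl^{-h^{(0)}}.
\]
If all factors are of the form $V(\bw_a)$, then $\Stab^\la_\id$ intertwines $\tilde L_i(u)$ with the L-operator of $V=V(\bw)$,
\begin{equation}\label{LV}
J_{0V}(\la)^{-1}\,R_{0V}(u)\,J_{V0}(\la)\,\dl^{-h^{(0)}}.
\end{equation}
\end{lemma}

\begin{proof}
As in the proof of Proposition \ref{prop R}, the $a$-th factor of the L-operator equals
\[
J_{1\dots a-1,0,a\dots n}^{-1}\,R_{0a}\,J_{1\dots a,0,a+1\dots n}.
\]
The product telescopes to $J_{01\dots n}^{-1}R_{01}\cdots R_{0n}J_{1\dots n0}$. By \eqref{merge},
\[
J_{01\dots n}=J_{0X}(\la)J_{1\dots n}(\la),\qquad J_{1\dots n0}=J_{X0}(\la)J_{1\dots n}(\la-yh^{(0)}).
\]
This gives the first formula. The map $\Stab_\id$ commutes with $\g$ and intertwines $R_{01}\cdots R_{0n}$ with $R_{0V}$, which gives the second statement.
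\end{proof}

Until the end of Section \ref{sec coh} we assume that $X=V(\bw_1)\ox\dots\ox V(\bw_n)$, and we denote by $X'_\bv$ the subspace of $X'$ of weight $(\bv,\bw)$.

\subsection{Gelfand-Zetlin algebra}
Let $\tilde A_i(u)=\langle o|\tilde L_i(u)|o\rangle$.

\begin{proposition}\label{prop A}
On $X'_\bv$ we have
\[
\Stab^\la_\id\,\tilde A_i(u)\,(\Stab^\la_\id)^{-1}=\prod_{a=1}^{\bv_i}\frac{u-\ga_{i,a}}{u-\ga_{i,a}-y}\;\dl_i .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop rec}, $J_{V0}|o\rangle=|o\rangle$ and $\langle o|J_{0V}^{-1}=\langle o|$. The value of $h$ on $o$ is $-\ep_i$. Now use \eqref{LV} and \eqref{vac}.
\end{proof}

In particular, $\tilde A_i(\infty)$ is invertible. The {\it operator algebra} of $X$ is the $S$-algebra generated by the coefficients of the entries of all $\tilde L_i(u)$ and by the $\tilde A_i(\infty)^{-1}$.

\begin{definition}
The {\it Gelfand-Zetlin algebra} $\B_\bv$ is the $H^*_{G_\bw}(\mathrm{pt})$-algebra of operators on $X'_\bv$ generated by the $\tilde A_i(\infty)^{\pm1}$ and by the coefficients of $y^{-1}(\tilde A_i(u)-\tilde A_i(\infty))$, $i\in I$.
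\end{definition}

\subsection{Deformation of the Gelfand-Zetlin algebra}
We divide matrices into blocks according to the decomposition $F_i=\oplus_\beta F_i[\beta]$.

\begin{lemma}\label{lem Gauss}
There is a unique factorization
\[
\tilde L_i(\infty)=\sN^{-1}\,\sH\,\sN'
\]
in which $\sH$ is block diagonal and invertible, $\sN-1$ strictly increases $\beta$, and $\sN'-1$ strictly decreases $\beta$. The entries of the factors belong to the operator algebra. For $X=V(\bw)$,
\[
\sN=J_{0V}(\la),\qquad\sH=\dl^{-h^{(0)}},\qquad\sN'=\sH^{-1}J_{V0}(\la)\,\sH .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem L} we may take $X=V(\bw)$. The stated factors give such a factorization, by \eqref{LV} and Proposition \ref{prop rec}. In any such factorization, the block $(\beta',\beta)$ of $\tilde L_i(\infty)$ is the finite sum
\[
\sum_{\alpha\le\beta,\ \alpha\le\beta'}(\sN^{-1})_{\beta'\alpha}\,\sH_\alpha\,\sN'_{\alpha\beta}.
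\]
By induction on $\alpha$, these equations determine $\sH_\alpha$, the $\alpha$-th column of $\sN^{-1}$, and the $\alpha$-th row of $\sN'$. The only elements to be inverted are $\sH_\alpha=\dl^{\ep_i-C\alpha}$, and these are Laurent monomials in the $\tilde A_j(\infty)=\dl_j$.
\end{proof}

\begin{definition}
Set
\[
\sB_i(u)=\sum_{\beta\ge0}q^\beta\,\tr_{F_i[\beta]}\bigl(\sN\,\tilde L_i(u)\,\sN'^{-1}\bigr).
\]
The {\it dynamical Bethe algebra} $\B^q_\bv$ is the $q$-adically closed $S[q]$-algebra of operators on $X'_\bv[[q]]$ generated by the coefficients in $u^{-1}$ of the $\sB_i(u)$ and by the $\sB_i(\infty)^{-1}$.
\end{definition}

Every coefficient of $\sB_i(u)$ in $q$ and $u^{-1}$ belongs to the operator algebra. The value of $\sB_i(u)$ at $q=0$ is $\tilde A_i(u)$.

\section{Action of the commutative algebras on cohomology}\label{sec coh}

\subsection{Action of the Gelfand-Zetlin algebra}

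\begin{theorem}\label{thm GZ}
For every quiver and all $\bv,\bw$, conjugation by $\Stab^\la_\id$ is an isomorphism
\[
\B_\bv\to H^*_{G_\bw}(\M(\bv,\bw))\ox\C[\dl_i^{\pm1},\,i\in I].
\]
It identifies the $\B_\bv$-module $X'_\bv$ with $V(\bw)'_\bv$, on which the second algebra acts by cup products and shifts. The $\K$-span of $\B_\bv$ is a maximal commutative subalgebra of the algebra of difference operators on $X'_\bv$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop A}, the generators are mapped to $\dl_i^{\pm1}$ and $a_{i,s}\dl_i$. By Lemma \ref{lem gen}, these generate the stated algebra. It acts faithfully, since the cohomology is torsion free and distinct shifts are linearly independent.

If $\sum_aP_a(\la)\dl^a$ commutes with all $\dl_i$, then the rational functions $P_a$ are periodic and hence constant. If it also commutes with all cup products, then $P_a$ is the cup product with $P_a1$.
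\end{proof}

\begin{remark}
Let $\mathcal L$ be obtained from $\Bbbk[\la]$ by inverting all $s_\beta(\la+ya)$ with $\beta>0$ and $a\in\Z^I$. By \eqref{rec} and \eqref{LV}, the operator algebra preserves $\oplus_\bv H(\bv,\bw)\ox_\Bbbk\mathcal L$. This is the analog of the submodule in \cite[Section 10.3]{RV}.
\end{remark}

\subsection{Action of the dynamical Bethe algebra}
Let $\iota$ be the continuous automorphism of $\End_S(H(\bv,\bw))[\dl^{\pm1}][[q]]$ that fixes the coefficients and sends $q^\beta$ to
\[
\hat q^{\,\beta}=q^\beta\dl^{-C\beta}.
\]
Let $\widehat\Y_\bv$ be the $q$-adic closure of $\Y_\bv[\dl^{\pm1}]$.

\begin{theorem}\label{thm def}
For every quiver and all $\bv,\bw$ we have
\begin{equation}\label{BT}
\Stab^\la_\id\,\sB_i(u)\,(\Stab^\la_\id)^{-1}=\dl_i\,T_i(u;\hat q),
\end{equation}
and conjugation by $\Stab^\la_\id$ is an isomorphism $\B^q_\bv\to\iota(\widehat\Y_\bv)$. In particular, $\B^q_\bv$ is commutative and topologically free over $\C[[q]]$, and its reduction modulo $q$ is the $\Bbbk$-span of $\B_\bv$.
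\end{theorem}

\begin{proof}
By Lemma \ref{lem L} we may take $X=V(\bw)$. By \eqref{LV} and Lemma \ref{lem Gauss},
\[
\sN\,\tilde L_i(u)\,\sN'^{-1}=R_{0V}(u)\,\dl^{-h^{(0)}}.
\]
On $F_i[\beta]$ we have $\dl^{-h^{(0)}}=\dl_i\dl^{-C\beta}$. Taking traces gives \eqref{BT}.

The series $T_i(\infty;q)$ is a scalar with constant term $1$. Hence $\B^q_\bv\subset\iota(\widehat\Y_\bv)$. With $b_j$ as in the proof of Lemma \ref{lem Bax},
\[
\iota(\widehat\Y_\bv)=\oplus_j\,S[\dl^{\pm1}][[q]]\;\iota(b_j).
\]
This module is topologically free over $\C[[q]]$, with reduction $H(\bv,\bw)[\dl^{\pm1}]$. By Theorem \ref{thm GZ}, the closed submodule $\B^q_\bv$ maps onto the reduction. Successive approximation in powers of $q$ shows that the two modules are equal.
\end{proof}

\subsection{Quantum multiplication}
We use the modified quantum product of \cite[Section 1.2]{MO}, which differs from the usual one by signs of the $q_i$.

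\begin{corollary}\label{cor QH}
For every quiver, the image of $\B^q_\bv$ contains the operators of quantum multiplication by the divisors $c_1(\mathcal V_i)$, with quantum parameter $\hat q$. If $Q$ is of Dynkin type $A$ or is the Jordan quiver, then this image is the closed algebra generated by the $\dl_i^{\pm1}$ and all operators of quantum multiplication with parameter $\hat q$.
\end{corollary}

\begin{proof}
The operators of quantum multiplication by divisors belong to $\Y_\bv$ by \cite[Theorem 1.3.1]{MO}. Suppose that they generate the quantum cohomology after localization of scalars. Then $\Y_\bv$ commutes with the algebra of quantum multiplication. Each of the two algebras is its own centralizer, so they coincide.

For the Jordan quiver the supposition is \cite[Theorem 1.3.3]{MO}. In type $A$ each $\M(\beta,\ep_j)$ is a point or empty. So a fixed point of the framing torus is a decomposition $\bv=\sum_a\bv^{(a)}$ indexed by the Chern roots $z_a$ of the framing. The restriction of $c_1(\mathcal V_i)$ to this point is $\sum_a\bv^{(a)}_iz_a$ plus an element of $\Bbbk$. Thus the divisors separate the fixed points and generate the localized cohomology. By Nakayama's lemma they generate the localized quantum cohomology too.
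\end{proof}

\begin{remark}
We have $[\la_j,\hat q^{\,\beta}]=y(C\beta)_j\,\hat q^{\,\beta}$. Thus $\la$ acts on the quantum parameters as a logarithmic derivative, rather than being one of them.
\end{remark}

\section{Transfer matrices}\label{sec tr}

\subsection{Twisted transfer matrices}
Let $V=V(\bw)$, let $U\in\cO$, and let $X=V\ox U$. The L-operator of $X$ is
\[
\tilde L_i(u)=R_{0V}(\la-yh^{(U)},u)\;K(\la)\;\dl^{-h^{(0)}},\qquad K(\la)=J_{0U}(\la)^{-1}J_{U0}(\la).
\]
The matrix $K(\la)$ does not depend on $u$, and it plays the role of a twist of the boundary conditions. The {\it twisted transfer matrices} are
\[
\sT_i(u)=\sum_{\beta\ge0}q^\beta\,\tr_{F_i[\beta]}\tilde L_i(u).
\]
We let them act on functions of $\la$ with values in the finite-dimensional space
\[
X[0]=\oplus_\bv\,V[(\bv,\bw)]\ox U[-(\bv,\bw)].
\]

For $x\in X[0]$ the operator $\Phi^x_\La$ maps $M_\La$ to $M_\La\ox X$. Following \cite{EV2}, define $\Psi_\beta(\la)\in\End(X[0])'$ by
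\[
\Psi_\beta(\la)\,x=\tr_{M_\La[\La+\beta]}\Phi^x_\La ,
\]
and form the series of difference operators
\[
\Psi=\sum_{\beta\ge0}q^\beta\,\dl^{-C\beta}\,\Psi_\beta(\la).
\]
It is invertible because $\Psi_0=1$. It depends only on the $\g$-module $X$.

\begin{theorem}\label{thm tr}
For every quiver, every $U\in\cO$, and every $i\in I$, we have on $X[0]'[[q]]$
\[
\bigl(\Psi J_{VU}(\la)\bigr)\;\sT_i(u)\;\bigl(\Psi J_{VU}(\la)\bigr)^{-1}=\dl_i\,T_i(u;\hat q)\ox1 .
\]
\end{theorem}

\begin{proof}
Write $F=F_i$ and $R=R_{0V}(u)$. We regard $R$ as a $\g$-endomorphism of $F\ox X$. Set
\[
\ell(\la)=J_{0X}(\la)^{-1}R\,J_{X0}(\la),\qquad t_\alpha(\la)=\tr_{F[\alpha]}\ell(\la).
\]
The space $F[\alpha]$ has weight $\nu_\alpha=(\alpha,\ep_i)$. Put $\la_\alpha=\la+yh(\nu_\alpha)$. By Lemma \ref{lem L},
\[
J_{VU}\,\sT_i(u)\,J_{VU}^{-1}=\sum_\alpha q^\alpha\,t_\alpha(\la)\,\dl^{-h(\nu_\alpha)}.
\]
Multiply this series by $\Psi$ on the left and move all shifts to the left. Comparing with $\dl_iT_i(u;\hat q)\Psi$, we see that the theorem is equivalent to the identities
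\begin{equation}\label{key}
\sum_{\alpha+\beta=\eta}\Psi_\beta(\la_\alpha)\,t_\alpha(\la_\alpha)=\sum_{\alpha+\beta=\eta}T_{i,\alpha}(u)\,\Psi_\beta(\la),\qquad\eta\in\N^I.
\end{equation}

Fix $x\in X[0]$ and consider the homomorphism
\[
\Theta=R\circ(\Phi^x_\La\ox1):M_\La\ox F\to M_\La\ox F\ox X .
\]
We compute its trace over the finite-dimensional subspace of $M_\La\ox F$ of weight $\La+\nu_\eta$ in two ways. This subspace is $\oplus_{\alpha+\beta=\eta}M_\La[\La+\beta]\ox F[\alpha]$. In a product basis the trace is the right side of \eqref{key} applied to $x$.

Next let $\phi_b$ be a weight basis of $F$, and decompose $M_\La\ox F$ into Verma modules by the maps $\Phi^{\phi_b}$, as in Lemma \ref{lem Phi}(ii). For $\phi_b\in F[\alpha]$ write
\[
\ell(\la_\alpha)(\phi_b\ox x)=\sum_{b'}\phi_{b'}\ox x_{b'b}.
\]
Using the definition of the fusion operator twice, we obtain
\[
\Theta\,\Phi^{\phi_b}_{\La+\nu_\alpha}
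=\Phi_{\La+\nu_\alpha}^{R\,J_{X0}(\la_\alpha)(\phi_b\ox x)}
=\sum_{b'}(\Phi^{\phi_{b'}}\ox1)\,\Phi^{x_{b'b}}_{\La+\nu_\alpha}.
\]
So the diagonal block of $\Theta$ on the $b$-th summand is $\Phi^{x_{bb}}_{\La+\nu_\alpha}$, where $x_{bb}\in X[0]$. Its trace over the weight $\La+\nu_\eta$ is $\Psi_{\eta-\alpha}(\la_\alpha)x_{bb}$. The sum of the $x_{bb}$ over $\phi_b\in F[\alpha]$ is $t_\alpha(\la_\alpha)x$. Hence the trace of $\Theta$ is the left side of \eqref{key} applied to $x$.
\end{proof}

\begin{corollary}\label{cor tr}
The twisted transfer matrices commute. The $q$-adically closed $S[q]$-algebra generated by their coefficients and by the $\sT_i(\infty)^{-1}$ is isomorphic to
\[
\prod_{\bv\,:\ U[-(\bv,\bw)]\ne0}\B^q_\bv ,
\]
and the isomorphism sends $\sT_i(u)$ to $\sB_i(u)$ in each factor.
\end{corollary}

\begin{proof}
By Theorems \ref{thm tr} and \ref{thm def}, the algebra is conjugate to a closed subalgebra of this finite product. Modulo $q$ the subalgebra contains the elements $a_{i,0}=\bv_i$, which separate the factors. So it maps onto the reduction of the product, and successive approximation finishes the proof.
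\end{proof}

For a given pair $\bv,\bw$, let $U$ be the ordinary Verma module generated by a singular vector of weight $-(\bv,\bw)$. Then $\B^q_\bv$ is one of the factors. So the corollary covers every variety $\M(\bv,\bw)$.

If $Q$ is a Dynkin quiver, the spaces $F_i$ are finite-dimensional and $C$ is invertible. We may then set $q=1$ in Theorem \ref{thm tr}. The transfer matrices become ordinary difference operators, $\Psi$ becomes a formal series in the shifts, and the quantum parameters become $\hat q^{\,\beta}=\dl^{-C\beta}$.

\subsection{Transfer matrices without a twist}
Let $\sT^\circ_i(u)=\sum_\beta q^\beta\tr_{F_i[\beta]}\tilde L_i(u)$ be defined by the L-operator of $V(\bw)$ itself. If $\bw=C\bv$, then by \eqref{bracket} there is a one-dimensional module $U$ of weight $-(\bv,\bw)$. For this module $K(\la)=1$. So Theorem \ref{thm tr} and Corollary \ref{cor tr} apply to the operators $\sT^\circ_i(u)$ on $V(\bw)'_\bv$, and these operators generate an algebra isomorphic to $\B^q_\bv$. Among the pairs with $\bw-C\bv\ge0$ this is the only case in which they commute.

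\begin{proposition}\label{prop anomaly}
Suppose that $\M(\bv,\bw)$ is nonempty and $(\bw-C\bv)_i>0$. Then the coefficients of $\sT^\circ_i(u)$ do not commute on $V(\bw)'_\bv$.
\end{proposition}

\begin{proof}
The variety $\M(\ep_i,\ep_i)$ is an affine space, so $\dim F_i[\ep_i]=1$. By \eqref{bracket}, the map $f\mapsto fo$ embeds $\g_{\ep_i}$ in $F_i[\ep_i]$. The variety $\M(\ep_i,2\ep_i)$ is $T^*\mathbb P^1$ times an affine space, and its R-matrix shows that $\Om_{\ep_i}\ne0$. Thus $\Om_{\ep_i}=f\ox e$ with $[f,e]=h_i$, where $h_i$ is the $i$-th coordinate of $h$. Put $o'=fo$, so that $eo'=o$.

Let $x$ have weight $(\bv,\bw)$, and from now on write $h_i=(C\bv-\bw)_i<0$. Put $s=\la_i+y-yC_{ii}/2$ and $s'=s-y(1+h_i)$. By \eqref{rec},
\[
J_{V0}(o'\ox x)=o'\ox x+\frac ys\,o\ox fx,\qquad
J_{0V}(o\ox fx)=o\ox fx+\frac y{s'}\,o'\ox efx+\cdots,
\]
where the omitted terms have first factor outside $F_i[0]\oplus F_i[\ep_i]$. The operator $\Om_0$ acts by $h_i-\bv_i$ on $o'\ox x$ and by $-\bv_i-1$ on $o\ox fx$. Substitute these formulas and \eqref{R} into \eqref{LV}. The coefficients of $1$ and $q_i$ in $\sT^\circ_i(u)$ are, modulo $u^{-2}$,
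\[
\Bigl(1+\frac{y\bv_i}u\Bigr)\dl_i\quad\text{and}\quad\Bigl(1+\frac{y(\bv_i-h_i)}u\Bigr)\tau,\qquad
\tau=\Bigl(1-\frac{y^2\,ef}{ss'}\Bigr)\dl^{\ep_i-C\ep_i}.
\]
So the commutator of the coefficients of $u^0$ and $u^{-1}$ contains the term $-yh_iq_i[\dl_i,\tau]$. This term is nonzero if $ef\ne0$ on $H(\bv,\bw)$.

Iterating the relation $ef=fe-[f,e]$ gives
\[
\tr_{H(\bv,\bw)}ef=-\sum_{k=0}^{\bv_i}(h_i-kC_{ii})\,\rk H(\bv-k\ep_i,\bw).
\]
If $C_{ii}\ge0$, all the numbers $h_i-kC_{ii}$ are negative. If $C_{ii}<0$, they are nonpositive, because then $(C\bv'-\bw)_i\le0$ for every $\bv'\ge0$. The term with $k=0$ is nonzero. Hence the trace is positive.
\end{proof}

\section{Grassmannians}\label{sec gr}

Let $Q$ have one vertex and no edges. Then $C=2$, $\M(k,n)=T^*\!\Gr_k(\C^n)$, and $h=2k-n$. The space $F$ has the basis $v_2=o$, $v_1=fo$. On $F\ox F$ we have $R_{12}=(z-yP)/(z-y)$, where $z=z_1-z_2$ and $P$ is the flip, see \cite[Section 2]{RTV1}. Recursion \eqref{rec} gives $J_{12}(\la)=1+\frac y\la\,f\ox e$. Hence $R_{12}(\la)$ fixes $v_1\ox v_1$ and $v_2\ox v_2$, and in the basis $v_1\ox v_2$, $v_2\ox v_1$ it is
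\[
\frac1{z-y}\begin{pmatrix}z(\la^2-y^2)/\la^2&-y(\la+z)/\la\\-y(\la-z)/\la&z\end{pmatrix}.
\]
Let $\psi(\la)$ be the diagonal operator on $F$ with entries $\psi_1(\la)=1/(\la-y)$ and $\psi_2(\la)=1$. On $F^{\ox n}$ set
\[
\psi_\si=\prod_{a=1}^n\psi^{(\si(a))}\Bigl(\la-y\sum_{b>a}h^{(\si(b))}\Bigr).
\]
Multiplying the matrices shows that $\psi_{12}^{-1}R_{12}(\la)\,\psi_{21}$ is the dynamical R-matrix of \cite{RV}.

\begin{proposition}
The stable envelope maps of \cite{RV} are $\Stab^\la_\si\circ\,\psi_\si$.
\end{proposition}

\begin{proof}
We use the argument of \cite[Section 4.2]{RTV1}. By Proposition \ref{prop R} and \cite[Proposition 6.2]{RV}, the two families of maps have the same transition matrices. So they differ by an endomorphism of $V(n)'$ that does not depend on $\si$. In the basis of fixed points both maps are triangular for the order $\le_\si$, and they have the same diagonal entries. This follows from \cite[Lemmas 5.2 and 5.4]{RV} for one family, and from \cite[Section 2]{RTV1} and Proposition \ref{prop rec} for the other. The endomorphism is therefore unitriangular for every order $\le_\si$, so it is the identity.
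\end{proof}

After conjugation by $\psi_\id$, the entry $(a,b)$ of the L-operator of \cite{RV} is our entry multiplied on the left by $\psi_a(\la-yh)^{-1}\psi_b(\la)$. In particular, the entry $(2,2)$ is $\tilde A(u)$. The determinant used in \cite{RV} contributes only the symmetric polynomials in $z_1,\dots,z_n$. So \cite[Theorem 10.3]{RV} is the present case of Theorem \ref{thm GZ} with $y$ inverted.

Now let $\tilde L_{ab}(u)$ denote the entries of the L-operator of \cite{RV}, and set
\[
F_0=\tilde L_{12}(\infty)\tilde L_{22}(\infty)^{-1},\qquad E_0=\tilde L_{22}(\infty)^{-1}\tilde L_{21}(\infty).
\]
In this normalization the series $\sB(u)$ is
\begin{equation}\label{B gl2}
\tilde L_{22}(u)+q\,\frac{\la-y}{\la-yh-y}\Bigl(\tilde L_{11}(u)-F_0\tilde L_{21}(u)-\tilde L_{12}(u)E_0+F_0\tilde L_{22}(u)E_0\Bigr).
\end{equation}
By Theorem \ref{thm def} and Corollary \ref{cor QH}, these operators commute for all $k$ and $n$. They deform the Gelfand-Zetlin algebra of \cite{RV} into the quantum cohomology of $T^*\!\Gr_k(\C^n)$ extended by shifts, with quantum parameter $q\dl^{-2}$. For $n=2k$, Theorem \ref{thm tr} conjugates $\tilde L_{11}(u)+\tilde L_{22}(u)$ to $\dl\,T(u;\dl^{-2})$.

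\begin{thebibliography}{ABRR}

\bibitem[ABRR]{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy, Ph.~Roche, {\it Universal solutions of quantum dynamical Yang-Baxter equations}, Lett. Math. Phys. 44 (1998), 201--214.

\bibitem[AO]{AO} M.~Aganagic, A.~Okounkov, {\it Elliptic stable envelopes}, J. Amer. Math. Soc. 34 (2021), 79--133.

\bibitem[ES]{ES} P.~Etingof, O.~Schiffmann, {\it Lectures on the dynamical Yang-Baxter equations}, arXiv:math/9908064.

\bibitem[EV1]{EV1} P.~Etingof, A.~Varchenko, {\it Exchange dynamical quantum groups}, Comm. Math. Phys. 205 (1999), 19--52.

\bibitem[EV2]{EV2} P.~Etingof, A.~Varchenko, {\it Traces of intertwiners for quantum groups and difference equations, I}, Duke Math. J. 104 (2000), 391--432.

\bibitem[F]{F} G.~Felder, {\it Elliptic quantum groups}, XIth International Congress of Mathematical Physics (Paris, 1994), Int. Press, 1995, 211--218.

\bibitem[FRV]{FRV} G.~Felder, R.~Rim\'anyi, A.~Varchenko, {\it Elliptic dynamical quantum groups and equivariant elliptic cohomology}, SIGMA 14 (2018), 132.

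\bibitem[FV]{FV} G.~Felder, A.~Varchenko, {\it Algebraic Bethe ansatz for the elliptic quantum group $E_{\tau,\eta}(sl_2)$}, Nuclear Phys. B 480 (1996), 485--503.

\bibitem[GRTV]{GRTV} V.~Gorbounov, R.~Rim\'anyi, V.~Tarasov, A.~Varchenko, {\it Quantum cohomology of the cotangent bundle of a flag variety as a Yangian Bethe algebra}, arXiv:1204.5138.

\bibitem[JV]{JV} E.~Jensen, A.~Varchenko, {\it Norms of eigenfunctions of trigonometric KZB operators}, Int. Math. Res. Not. (2013).

\bibitem[K]{K} H.~Konno, {\it Elliptic stable envelopes and finite-dimensional representations of elliptic quantum group}, arXiv:1803.01540.

\bibitem[MN]{MN} K.~McGerty, T.~Nevins, {\it Kirwan surjectivity for quiver varieties}, Invent. Math. 212 (2018), 161--187.

\bibitem[MO]{MO} D.~Maulik, A.~Okounkov, {\it Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019), arXiv:1211.1287.

\bibitem[OS]{OS} A.~Okounkov, A.~Smirnov, {\it Quantum difference equation for Nakajima varieties}, arXiv:1602.09007.

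\bibitem[RTV1]{RTV1} R.~Rim\'anyi, V.~Tarasov, A.~Varchenko, {\it Partial flag varieties, stable envelopes and weight functions}, arXiv:1212.6240.

\bibitem[RTV2]{RTV2} R.~Rim\'anyi, V.~Tarasov, A.~Varchenko, {\it Elliptic and K-theoretic stable envelopes and Newton polytopes}, arXiv:1705.09344.

\bibitem[RV]{RV} R.~Rim\'anyi, A.~Varchenko, {\it Dynamical Gelfand-Zetlin algebra and equivariant cohomology of Grassmannians}, arXiv:1510.03625.

\bibitem[STV]{STV} A.~Slinkin, D.~Thompson, A.~Varchenko, {\it Dynamical $\mathfrak{sl}_2$ Bethe algebra and functions on pairs of quasi-polynomials}, arXiv:2007.09504.

\end{thebibliography}

\end{document}
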